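\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Isotropy of Systems of Forms]{A sharp Springer theorem for isotropic
subspaces of systems of sesquilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every system of sesquilinear forms a non-negative integer, its
\emph{defect}, which for a single nondegenerate quadratic form is the dimension
of the anisotropic part. We prove that in descending along a field extension of
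odd degree $n$, the defect is multiplied by at most $n$. The forms may be
degenerate, they may be defined with respect to different involutions, and the
characteristic is arbitrary. In particular, Lagrangians of regular systems descend.

In characteristic not $2$, the factor $n$ is best possible for every separable
extension, already for systems of three quadratic forms. For one or two quadratic
forms the best factor is $1$, by the theorems of Springer and Amer.
\end{abstract}

\maketitle

\section*{Introduction}

Springer's Theorem \cite{Sp} has a weak form and a strong form. The weak form says
that an extension of odd degree does not make non-isometric quadratic forms
isometric, and the strong form says that it does not change the Witt index. The
weak form was proved for hermitian forms over algebras with involution by
Bayer-Fluckiger and Lenstra \cite{BL}, and for arbitrary systems of sesquilinear
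forms by Bayer-Fluckiger, First and Moldovan \cite[\S5]{BFM}.

The strong form is more fragile. It holds for pairs of quadratic forms, thanks to
Amer \cite{Am} and Brumer \cite{Br}. It fails for triples (Cassels \cite{Ca},
Coray \cite{Co}), and for a single unitary involution (Parimala, Sridharan and
Suresh \cite{PSS}). In this paper we determine how much of it survives for
arbitrary systems.

Let $s$ be a system of forms on a space $V$ over a field $F$. Write $w(s)$ for the
largest dimension of a common totally isotropic subspace, and $\mu(s)$ for the
largest value of $\dim X+\dim Y$, where $X$ and $Y$ are mutually orthogonal
subspaces. We call $\delta(s)=\mu(s)-2w(s)$ the \emph{defect} of $s$. When the
system contains a nondegenerate form, it is just $\dim V-2w(s)$.

\begin{thmA}
Let $s$ be a system of sesquilinear forms over an $F$-algebra with a family of
$F$-linear involutions, defined on a module of finite dimension over $F$. If $L/F$
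is a field extension of odd degree, then
\[
\delta(s_L)\ \leq\ \delta(s)\ \leq\ [L:F]\,\delta(s_L)\ .
\]
\end{thmA}

\begin{thmB}
Let $\Char F\neq 2$ and let $L/F$ be a separable extension of odd degree $n>1$.
For every positive real number $c<n$, there is a system $s$ of three quadratic forms
over $F$ with $\delta(s)>c\,\delta(s_L)>0$. If $L/F$ is cyclic, there is such a
system with $\delta(s)=n$ and $\delta(s_L)=1$.
\end{thmB}

Thus, for systems of $r$ quadratic forms and a fixed separable extension $L/F$ of
odd degree, the best constant in Theorem~A is $1$ if $r\leq 2$ and $[L:F]$ if
$r\geq 3$.

We should say plainly what is not proved here. The main open problem in this
subject is whether the strong form holds for a single involution of the first kind;
see \cite{BQ} for a survey and \cite{Ka} for its relation to generic splitting. The
answer is positive for quaternion algebras \cite{PSS} and, by a recent result of
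Nokhodkar \cite{No}, for Galois extensions. We do not solve this problem. For one
unimodular hermitian form, Theorem~A only gives a bound that is implicit in \cite{BL}.

The proofs are elementary, and they build on the following known ideas. Theorem~A
uses Scharlau's transfer \cite{Sch}, as in \cite{BL}. The additional ingredient is a
triangle inequality for the defect, which takes the place of Witt cancelation. For
systems containing a unimodular form, the case $\delta(s_L)=0$ can also be approached
through \cite{BL} and the reduction theory of \cite{QSS}. The number $2\dim V-\mu(s)$
is a noncommutative rank in the sense of \cite{FR}. The passage to three forms is a
variant of Higman's linearization trick. Finally, the ring used for Theorem~B is a
version of the generic division algebra with a prescribed maximal subfield
(cf.\ \cite{FSS}), and the idea that a unitary involution in odd degree obstructs
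descent comes from \cite{PSS}.

\medskip

Section~\ref{section:defect} introduces the defect, and Theorem~A is proved in
section~\ref{section:odd}. In section~\ref{section:three}, we show that every system
of quadratic forms can be replaced by a triple having the same defect over all
fields. Section~\ref{section:optimal} proves Theorem~B, and
section~\ref{section:applications} collects applications.

\section{Systems of Forms and Their Defect}
\label{section:defect}

Let $F$ be a field, let $A$ be an $F$-algebra and let $\{\sigma_i\}_{i\in I}$ be a
nonempty family of $F$-linear involutions of $A$. By a \emph{system} we mean a pair
$(V,s)$, in which $V$ is a right $A$-module of finite dimension over $F$ and
$s=\{s_i\}_{i\in I}$ is a family of biadditive maps $s_i:V\times V\to A$ such that
$s_i(xa,yb)=\sigma_i(a)s_i(x,y)b$ (cf.\ \cite[\S4]{BFM}). No symmetry or
nondegeneracy is assumed. Dimensions are taken over the base field.

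For subspaces $X,Y\subseteq V$, we write $X\perp Y$ if $s_i(X,Y)=s_i(Y,X)=0$ for all
$i$. We call $X$ \emph{totally isotropic} if $X\perp X$. Since $X\perp Y$ implies
$XA\perp YA$, it makes no difference in the next definition whether one uses
subspaces or submodules.

\begin{dfn}
For a system $(V,s)$, let
\begin{align*}
w(s)&=\max\{\dim X \,:\, X\perp X\},\\
\mu(s)&=\max\{\dim X+\dim Y \,:\, X\perp Y\},\\
\delta(s)&=\mu(s)-2w(s)\ .
\end{align*}
We call $\delta(s)$ the \emph{defect} of $s$, and say that $s$ is \emph{regular} if
$\mu(s)=\dim V$.
\end{dfn}

Clearly $\delta(s)\geq 0$ and $\mu(s)\geq\dim V$. The system is regular as soon as some
linear combination of the bilinear forms $\ell\circ s_i$, with $\ell:A\to F$ linear,
is nondegenerate.

We write $s\oplus s'$ for the orthogonal sum. If $b$ is a symmetric bilinear form on
a finite dimensional $F$-space $M$, then $s\otimes b$ denotes the system
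$\{s_i\otimes b\}$ on $V\otimes_F M$.

\begin{lem}\label{LM:mu}
Let $(V,s)$ and $(V',s')$ be systems, and let $b$ be a nondegenerate symmetric
bilinear form on $M$. Then:
\begin{enumerate}[(i)]
\item $\mu(s\oplus s')=\mu(s)+\mu(s')$.
\item $\mu(s\otimes b)=\mu(s)\dim M$.
\item If $\dim M=2k$ and $M$ has a totally isotropic subspace $P$ of dimension $k$,
then $\delta(s\otimes b)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The inequality $\geq$ is clear. Let $X\perp Y$ in $V\oplus V'$. Then $X\cap V$ is
orthogonal to the projection of $Y$ to $V$, and the projection of $X$ to $V'$ is
orthogonal to $Y\cap V'$. The dimensions of these four spaces add up to
$\dim X+\dim Y$.

(ii) Let $e_1,\dots,e_m$ and $f_1,\dots,f_m$ be dual bases of $M$. For
$x=\sum x_j\otimes e_j$ and $y=\sum y_j\otimes f_j$, we have
\[
(s_i\otimes b)(x,y)=\sum_j s_i(x_j,y_j),\qquad
(s_i\otimes b)(y,x)=\sum_j s_i(y_j,x_j)\ .
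\]
Thus, orthogonal pairs of subspaces for $s\otimes b$ correspond bijectively, with the
same dimensions, to orthogonal pairs for the sum of $m$ copies of $s$. Now apply (i).

(iii) Choose $X\perp Y$ with $\dim X+\dim Y=\mu(s)$. Replacing $(X,Y)$ with
$(X\cap Y,X+Y)$, we may assume $X\subseteq Y$. Then $X\otimes M+Y\otimes P$ is totally
isotropic. Its dimension is $2k\dim X+k(\dim Y-\dim X)=k\mu(s)$, which is half of
$\mu(s\otimes b)$.
\end{proof}

The next proposition is our substitute for Witt's Cancelation Theorem.

\begin{prp}\label{PR:triangle}
For any two systems $(V,s)$ and $(V',s')$, we have
\[
|\delta(s)-\delta(s')|\ \leq\ \delta(s\oplus s')\ \leq\ \delta(s)+\delta(s')\ .
\]
\end{prp}

\begin{proof}
The second inequality follows from Lemma~\ref{LM:mu}(i), because
$w(s\oplus s')\geq w(s)+w(s')$.

For the first one, choose totally isotropic subspaces $U\subseteq V\oplus V'$ and
$T\subseteq V'$ of maximal dimension. Let $U'$ be the projection of $U$ to $V'$, and
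let $\overline{U}$ be the projection of $U\cap(V\oplus T)$ to $V$. Since $U$ and $T$
are totally isotropic, so is $\overline{U}$. The filtration
$T\subseteq V\oplus T\subseteq V\oplus V'$ gives
\[
\dim U=\dim(U\cap T)+\dim\overline{U}+\dim(U'+T)-\dim T\ .
\]
In $V'$, the space $U\cap T$ is orthogonal to both $U'$ and $T$, so
$\dim(U\cap T)+\dim(U'+T)\leq\mu(s')$. Therefore,
\[
w(s\oplus s')\leq w(s)+\mu(s')-w(s')\ .
\]
By Lemma~\ref{LM:mu}(i), this says that $\delta(s\oplus s')\geq\delta(s)-\delta(s')$.
We conclude by symmetry.
\end{proof}

\section{Odd Degree Extensions}
\label{section:odd}

Let $L/F$ be a field extension. A system $(V,s)$ extends to a system $s_L$ on
$V\otimes_F L$ over $A\otimes_F L$, and the invariants of $s_L$ are computed with
dimensions over $L$. Clearly $w(s_L)\geq w(s)$ and $\mu(s_L)\geq\mu(s)$.

\begin{lem}\label{LM:transfer}
Assume $[L:F]=n<\infty$. Let $\tau:L\to F$ be a nonzero linear map and put
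$b(x,y)=\tau(xy)$. Then $\mu(s_L)=\mu(s)$ and $\delta(s\otimes b)\leq n\,\delta(s_L)$.
\end{lem}

\begin{proof}
The form $b$ is nondegenerate, and $s_i\otimes b$ is the composition of $(s_i)_L$
with $\mathrm{id}_A\otimes\tau$. Thus, $L$-subspaces that are orthogonal for $s_L$ are
also orthogonal for $s\otimes b$. By Lemma~\ref{LM:mu}(ii), we get
\[
n\mu(s_L)\leq\mu(s\otimes b)=n\mu(s)\qquad\text{and}\qquad n\,w(s_L)\leq w(s\otimes b)\ .
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first inequality holds because $\mu(s_L)=\mu(s)$ and $w(s_L)\geq w(s)$.

The second inequality is multiplicative in towers, so we may assume that
$L=F(\theta)$ has degree $n=2k+1$. Define $\tau:L\to F$ by $\tau(1)=1$ and
$\tau(\theta^j)=0$ for $1\leq j\leq 2k$, and let $b(x,y)=\tau(xy)$. Then
$b\simeq\langle 1\rangle\oplus b_0$, where $b_0$ is the restriction of $b$ to
$\ker\tau$. The form $b_0$ is nondegenerate of dimension $2k$, and it vanishes on the
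span of $\theta,\dots,\theta^k$. Hence $\delta(s\otimes b_0)=0$ by
Lemma~\ref{LM:mu}(iii). Proposition~\ref{PR:triangle} and Lemma~\ref{LM:transfer} now give
\[
\delta(s)=\delta\big(s\oplus(s\otimes b_0)\big)=\delta(s\otimes b)\leq n\,\delta(s_L)\ .
\qedhere
\]
\end{proof}

\section{Reduction to Three Forms}
\label{section:three}

In this section and the next, we assume $\Char F\neq 2$. We take $A=F$ and consider
systems of symmetric bilinear forms, i.e.\ of quadratic forms. The invariants of such
a system depend only on its linear span, so we may assume it to be finite.

Let $(V,s)$ be such a system and let $d=\dim V$. List its members, with repetitions,
as $b_0,\dots,b_m$, in such a way that $m\geq 1$ and $b_j=b_{m-j}$ for all $j$. Put
$V'=V^{m+1}\oplus(V^*)^m$, and write its elements as $(x,\xi)$ with
$x=(x_0,\dots,x_m)$ and $\xi=(\xi_1,\dots,\xi_m)$. Let $s'$ be the system on $V'$
consisting of the three symmetric forms
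\begin{align*}
c_1((x,\xi),(y,\eta))&=\textstyle\sum_{j=1}^m\big(\xi_j(y_j)+\eta_j(x_j)\big),\\
c_2((x,\xi),(y,\eta))&=\textstyle\sum_{j=1}^m\big(\xi_j(y_{j-1})+\eta_j(x_{j-1})\big),\\
c_3((x,\xi),(y,\eta))&=\textstyle\sum_{j=0}^m b_j(x_j,y_{m-j})\ .
\end{align*}

\begin{thm}\label{TH:three}
For every field extension $K/F$, we have
\[
w(s'_K)=w(s_K)+md\qquad\text{and}\qquad\mu(s'_K)=\mu(s_K)+2md\ .
\]
In particular, $\delta(s'_K)=\delta(s_K)$, and $s'$ is regular if $s$ is.
\end{thm}

\begin{proof}
The construction commutes with scalar extension, so we may take $K=F$.

Suppose $X\perp Y$ in $V$, and let $X^\circ,Y^\circ\subseteq V^*$ be the annihilators.
Then
\[
X'=X^{m+1}\oplus(Y^\circ)^m\qquad\text{and}\qquad Y'=Y^{m+1}\oplus(X^\circ)^m
\]
are orthogonal for $s'$, and $\dim X'+\dim Y'=\dim X+\dim Y+2md$. Moreover, $X'=Y'$ if
$X=Y$. This proves $\geq$ in both formulas.

For the converse, define $\pi_1,\pi_2:V^{m+1}\to V^m$ by $\pi_1x=(x_1,\dots,x_m)$ and
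$\pi_2x=(x_0,\dots,x_{m-1})$. Given a subspace $Z\subseteq V^{m+1}$, put
$Z^+=\pi_1Z+\pi_2Z$ and
\[
N(Z)=\{v\in V[t]\,:\,(v,tv,\dots,t^mv)\in Z[t]\}\ .
\]
This $F[t]$-module is isomorphic to the kernel of $\pi_1-t\pi_2:Z[t]\to Z^+[t]$, so
its rank is at least $\dim Z-\dim Z^+$. If $v\in V[t]$ and $tv\in N(Z)$, then
$v\in N(Z)$. Hence the dimension of $Z^\flat=\{v(0):v\in N(Z)\}$ equals the rank of
$N(Z)$, and
\begin{equation}\label{EQ:flat}
\dim Z^\flat\geq\dim Z-\dim Z^+\ .
\end{equation}

Now let $X'\perp Y'$ in $V'$, and let $Z_1$ and $Z_2$ be the projections of $X'$ and
$Y'$ to $V^{m+1}$. Using $c_1$ and $c_2$, we see that $X'\cap(V^*)^m$ annihilates
$Z_2^+$. Therefore, $\dim X'\leq\dim Z_1+md-\dim Z_2^+$. Adding the analogous bound for
$Y'$ and using \eqref{EQ:flat}, we get
\[
\dim X'+\dim Y'\leq\dim Z_1^\flat+\dim Z_2^\flat+2md\ .
\]
Since $Z_1^\flat=Z_2^\flat$ when $X'=Y'$, it remains to show that
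$Z_1^\flat\perp Z_2^\flat$. Let $v\in N(Z_1)$ and $v'\in N(Z_2)$. As $c_3$ vanishes on
$Z_1\times Z_2$, we have the identity
\[
\sum_{j=0}^m t^ju^{m-j}\,b_j\big(v(t),v'(u)\big)=0
\]
in $F[t,u]$. Its homogeneous part of degree $m$ shows that $b_j(v(0),v'(0))=0$ for
every $j$.
\end{proof}

\section{Optimality}
\label{section:optimal}

Throughout this section, $L/F$ is a separable extension of degree $n=2k+1>1$. By
Theorem~\ref{TH:three}, it is enough to prove Theorem~B without restricting the number
of forms.

\subsection{Cyclic Extensions}

\begin{example}\label{EX:cyclic}
Assume that $L/F$ is cyclic with generator $\sigma$. Let $V=L$, and let $s$ consist of
the forms
\[
(x,y)\mapsto\Tr_{L/F}\big(a\,(x\,\sigma(y)+y\,\sigma(x))\big),\qquad a\in L\ .
\]
Since $x\,\sigma(x)\neq 0$ for $x\neq 0$, we have $w(s)=0$. Over $L$, the maps $\sigma^j$
give coordinates $x_j$, $j\in\Z/n$, in which the system is spanned by the forms
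$x_jy_{j+1}+x_{j+1}y_j$. The sum of these forms corresponds to $a=1$. Its matrix is the
adjacency matrix of an odd cycle, which has determinant $2$, so $s$ and $s_L$ are
regular. The coordinate subspace with indices $1,3,\dots,2k-1$ is totally isotropic.
Thus $\delta(s)=n$ and $\delta(s_L)=1$.
\end{example}

\subsection{A Domain with Involution}

Let $E/F$ be a Galois closure of $L/F$, with group $G$. The set $\Omega$ of
$F$-embeddings $L\to E$ is a transitive $G$-set with $n$ elements. Denote the inclusion
$L\subseteq E$ by $o\in\Omega$, and let $H=\Gal(E/L)$ be its stabilizer.

Let $S=E[t_{ij}^{\pm1}:i,j\in\Omega]$ be a Laurent polynomial ring in $n^2$ variables.
We grade it by the free abelian group $\Z[\Omega]$, setting $\deg t_{ij}=[i]-[j]$. The
group $G$ acts on $S$ through its action on $E$ and by $g(t_{ij})=t_{gi,gj}$. Let
$f\mapsto\bar{f}$ be the $E$-automorphism of $S$ inverting all the variables. Consider
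the ring of $\Omega\times\Omega$ matrices
\[
\widetilde{R}=\{(x_{ij})\,:\,x_{ij}\in S\text{ is homogeneous of degree }[i]-[j]\}\ .
\]
It has an involution given by $(x^*)_{ij}=\overline{x_{ji}}$, and a semilinear action of
$G$ given by $(gx)_{gi,gj}=g(x_{ij})$. These commute with each other. Put
$R=\widetilde{R}^G$.

\begin{lem}\label{LM:domain}
Every nonzero element of $R$ has nonzero determinant.
\end{lem}

\begin{proof}
Let $\Phi$ be the fraction field of $S$, and let $x\in R$ have rank $\rho>0$ over
$\Phi$. For $J\subseteq\Omega$, write $[J]=\sum_{j\in J}[j]$. Fix a set $J_0$ of $\rho$
linearly independent columns. The minor $m_J$ of $x$ with rows $J$ and columns $J_0$ is
homogeneous of degree $[J]-[J_0]$, and these minors are Pl\"ucker coordinates of the
column space $C\subseteq\Phi^\Omega$ of $x$.

Choose $f\in\Phi^\times$ such that the $p_J=m_J/f$ lie in the polynomial ring
$E[t_{ij}]$ and have no common factor. Divisors of nonzero homogeneous polynomials are
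homogeneous, because $\Z[\Omega]$ is torsion-free. Hence $f$ is homogeneous, and $p_J$ is
homogeneous of degree $[J]-\nu$, where $\nu=[J_0]+\deg f$. The coefficients of $\deg f$
add up to $0$, so those of $\nu$ add up to $\rho$.

The group $G$ acts semilinearly on $\Phi^\Omega$ by $(gv)_{gi}=g(v_i)$. It permutes the
columns of $x$, and hence preserves $C$. Coprime polynomial Pl\"ucker coordinates are
unique up to a factor in $E^\times$, so $g(p_J)\in E^\times p_{gJ}$ for all $g$ and $J$.
Comparing degrees for some $J$ with $p_J\neq 0$, we get $g\nu=\nu$. As $G$ is transitive
on $\Omega$, all the coefficients of $\nu$ are equal. Thus $n$ divides $\rho$, i.e.\
$\rho=n$.
\end{proof}

\subsection{Arbitrary Separable Extensions}

Write $L=F(\theta)$, let $p$ be the minimal polynomial of $\theta$, and put
$\theta_i=i(\theta)$ and $\lambda_i=p'(\theta_i)^{-1}$ for $i\in\Omega$. The matrix
$\lambda=\diag(\lambda_i)$ lies in $R$ and satisfies $\lambda^*=\lambda$. By Euler's
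identities,
\begin{equation}\label{EQ:euler}
\sum_{i\in\Omega}\lambda_i\theta_i^{\,e}=0\qquad\text{for }0\leq e\leq n-2\ .
\end{equation}

Define the \emph{length} of a monomial in $S$ to be the sum of the absolute values of
its exponents. Let $\widetilde{V}_N\subseteq\widetilde{R}$ be the $E$-space of matrices
whose entries involve only monomials of length at most $N$. It is stable under $G$, so
$V_N=\widetilde{V}_N^G$ satisfies $V_N\otimes_FE=\widetilde{V}_N$ and
$V_N\otimes_FL=\widetilde{V}_N^H$. Let $s^{(N)}$ be the system on $V_N$ consisting of the
symmetric forms
\[
(x,y)\mapsto\ell(x^*\lambda y+y^*\lambda x),
\]
where $\ell$ ranges over the $F$-linear maps $R\to F$.

\begin{prp}\label{PR:folner}
The system $s^{(N)}$ is regular, $w(s^{(N)})=0$, and
\[
\liminf_{N\to\infty}\ \frac{w(s^{(N)}_L)}{\dim V_N}\ \geq\ \frac{k}{n}\ .
\]
\end{prp}

\begin{proof}
If $x\in V_N$ is nonzero, then $x^*\lambda x\neq 0$ by Lemma~\ref{LM:domain}. Hence
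$w(s^{(N)})=0$.

Let $\ell_0:\widetilde{R}\to E$ send a matrix to the constant term of its trace. This map
is $G$-equivariant, so it restricts to a linear map $R\to F$. The space $\widetilde{V}_N$
has a basis consisting of matrices with a single nonzero entry, equal to a monomial. In
this basis, the form $\ell_0(x^*\lambda y)$ is diagonal, and each diagonal entry is one of
the $\lambda_i$. It is therefore symmetric and nondegenerate, and $s^{(N)}$ is regular.

Let $S_N$ be the $E$-span of the monomials of degree $0$ and length at most $N$, and let
$a(N)=\dim_ES_N$. This number counts the points of a fixed lattice in the $N$-th dilate of
a fixed convex body in the real span of the lattice, so $a(N+2)/a(N-2)\to 1$ as
$N\to\infty$. Put $\Delta=\diag(t_{io})$. This matrix is fixed by $H$, it commutes with
$\lambda$, and $\Delta^*=\Delta^{-1}$. For $x\in\widetilde{V}_N$, the entries of
$\Delta^{-1}x\Delta$ lie in $S_{N+2}$. Therefore,
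\[
\dim V_N\leq n^2a(N+2)\ .
\]

Let $P\subseteq E^\Omega$ be spanned by the vectors $(\theta_i^{\,e})_{i\in\Omega}$ with
$0\leq e<k$. It is a $G$-stable subspace of dimension $k$, and by \eqref{EQ:euler} it is
totally isotropic for the form $\sum_i\lambda_iu_iv_i$. Let $\widetilde{U}$ be the space
of matrices $\Delta y\Delta^{-1}$, where every column of $y$ lies in $P\otimes_ES_{N-2}$.
Then $\widetilde{U}$ is an $H$-stable subspace of $\widetilde{V}_N$ of dimension
$kn\,a(N-2)$. For $x=\Delta y\Delta^{-1}$ and $x'=\Delta y'\Delta^{-1}$ in $\widetilde{U}$,
we have
\[
x^*\lambda x'=\Delta\,y^*\lambda y'\,\Delta^{-1}=0\ .
\]
Thus, $\widetilde{U}^H$ is a totally isotropic $L$-subspace of $V_N\otimes_FL$ of
dimension $kn\,a(N-2)$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition~\ref{PR:folner} and Lemma~\ref{LM:transfer}, we have
$\delta(s^{(N)})=\dim V_N$ and
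\[
\limsup_{N\to\infty}\ \frac{\delta(s^{(N)}_L)}{\dim V_N}\ \leq\ 1-\frac{2k}{n}=\frac1n\ .
\]
Moreover, $\delta(s^{(N)}_L)>0$ by Theorem~A. Hence
$\delta(s^{(N)})>c\,\delta(s^{(N)}_L)>0$ for large $N$. For cyclic extensions, use
Example~\ref{EX:cyclic} instead. In both cases, Theorem~\ref{TH:three} turns the system
into a triple with the same defects.
\end{proof}

\section{Applications}
\label{section:applications}

Unless stated otherwise, we return to the general setting of
section~\ref{section:defect}.

\subsection{Lagrangians}

A \emph{Lagrangian} of a regular system $(V,s)$ is a totally isotropic submodule of
dimension $\frac12\dim V$. One exists precisely when $\delta(s)=0$, so Theorem~A gives:

\begin{cor}\label{CR:lagrangian}
A regular system that has a Lagrangian over an extension of odd degree has a Lagrangian
over $F$.
\end{cor}

For instance, suppose $\Char F\neq 2$, and consider an intersection of any number of
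quadrics in $\mathbb{P}^{2k-1}$, at least one of which is smooth. If it contains a
$(k-1)$-plane over an extension of odd degree, then it contains one over $F$.

Example~\ref{EX:cyclic} shows that the analogous statement in $\mathbb{P}^{2k}$ is false.
Regularity cannot be dropped either. Indeed, adding a one-dimensional zero system to
Example~\ref{EX:cyclic} with $n=3$ gives a system of dimension $4$ with $w(s)=1$ and
$w(s_L)=2$.

\subsection{A Normed Witt Group}

Call two systems \emph{equivalent} if $\delta(s\oplus(-s'))=0$. By
Lemma~\ref{LM:mu}(iii), we have $\delta(s\oplus(-s))=0$. Together with
Proposition~\ref{PR:triangle}, this implies that we have defined an equivalence relation,
that the classes form an abelian group $\mathrm{W}_\delta(A,\{\sigma_i\})$ under
orthogonal sum, and that $\delta$ induces a norm on this group.

The hyperbolic systems of \cite[\S4]{BFM} are those for which $V=V_1\oplus V_2$ with $V_1$
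and $V_2$ totally isotropic submodules. They have defect $0$. Indeed, let $X\perp Y$, and
let $X_2$ and $Y_2$ be the projections of $X$ and $Y$ to $V_2$. Then
$(X\cap V_1)\oplus Y_2$ and $(Y\cap V_1)\oplus X_2$ are totally isotropic, and their
dimensions add up to $\dim X+\dim Y$. Thus, $\mathrm{W}_\delta$ is a quotient of the Witt
group of systems considered in \cite{BFM}. Theorem~A now reads as follows.

\begin{cor}
If $[L:F]$ is odd, then scalar extension
\[
\mathrm{W}_\delta(A,\{\sigma_i\})\to\mathrm{W}_\delta(A_L,\{(\sigma_i)_L\})
\]
is injective. It does not increase the norm, and it decreases it by a factor of at most
$[L:F]$.
\end{cor}

\subsection{Function Fields}

\begin{cor}
Let $Y$ be an integral $F$-variety with a smooth closed point of odd degree $n$. Then
$\delta(s)\leq n\,\delta(s_{F(Y)})$ for every system $s$.
\end{cor}

\begin{proof}
Let $L$ be the residue field of the point. The schemes of totally isotropic subspaces of a
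given dimension are projective over $F$. By the Lang--Nishimura Lemma, such a scheme has
an $L$-point if it has an $F(Y)$-point. Hence $w(s_{F(Y)})\leq w(s_L)$. Since
$\mu(s_{F(Y)})\geq\mu(s)=\mu(s_L)$, we get $\delta(s_{F(Y)})\geq\delta(s_L)$, and
Theorem~A applies.
\end{proof}

\subsection{Two Forms and Three Forms}

Assume $\Char F\neq 2$. Amer's Theorem \cite{Am} states that two quadratic forms $q_1,q_2$
vanish on a common subspace of dimension $k$ if and only if $q_1+tq_2$ vanishes on a
subspace of dimension $k$ over $F(t)$. Combining it with Springer's Theorem, Theorem~A and
Theorem~B, we obtain:

\begin{cor}
Let $L/F$ be a separable extension of odd degree and let $r\geq 1$. The least constant $c$
such that $\delta(s)\leq c\,\delta(s_L)$ for all systems $s$ of $r$ quadratic forms over $F$
is $1$ if $r\leq 2$, and $[L:F]$ if $r\geq 3$.
\end{cor}

In fact, the Witt index of three forms is as complicated as the existence of rational
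points on arbitrary projective schemes.

\begin{cor}
For every projective $F$-scheme $Z$, there are an integer $k$ and three quadratic forms
over $F$ with the following property: for every field $K\supseteq F$, the forms vanish on a
common subspace of dimension $k$ over $K$ if and only if $Z(K)\neq\emptyset$.
\end{cor}

\begin{proof}
After a Veronese embedding, $Z$ is the common zero locus of a system $s$ of quadratic
forms. Then $Z(K)\neq\emptyset$ if and only if $w(s_K)\geq 1$. Apply
Theorem~\ref{TH:three} and take $k=md+1$.
\end{proof}

\end{document}
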